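\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{deff}[lem]{Definition}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\mcE{\mathcal{E}}
\def\mcF{\mathcal{F}}
\def\mcS{\mathcal{S}}
\def\mcU{\mathcal{U}}
\def\tF{\tilde{F}}
\def\Var{\operatorname{Var}}
\def\Mod{\operatorname{Mod}}
\def\Lip{\operatorname{Lip}}
\def\osc{\operatorname{osc}}
\def\dist{\operatorname{dist}}

\begin{document}

\title[Self-similar measures carrying a diffusion on the carpet]{Which self-similar measures on the Sierpi\'nski carpet carry a sub-Gaussian diffusion?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all self-similar measures on the Sierpi\'nski carpet that carry a symmetric diffusion with sub-Gaussian heat kernel estimates in the Euclidean metric. They form an explicit open two-parameter family, and existence fails on its boundary. The criterion extends to planar carpets with reflection symmetric weights. We also construct such diffusions for measures that have no symmetry.
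\end{abstract}

\maketitle

\section{Introduction}
Barlow and Bass \cite{BB89,BB92,BB99} constructed Brownian motion on Sierpi\'nski carpets and proved sub-Gaussian estimates for its transition density. Kusuoka and Zhou \cite{KZ} gave a construction through self-similar Dirichlet forms, which was developed further in \cite{CQ,Ki23,Mu26}. In the carpet diffusions of these works, cells of equal size have equal weight.

On post-critically finite sets, unequal weights are well understood. They are part of Kigami's framework \cite{Ki93}. Sabot \cite{Sa} found a criterion for the existence of the corresponding form, and Hambly and Kumagai \cite{HK} estimated its heat kernel.

Cao, Qiu and Wang \cite{CQW} asked whether unequal weights are also possible on the carpet. Call a probability measure $\mu$ on a carpet $F$ \emph{admissible} if there are $\beta>1$ and a conservative $\mu$-symmetric Feller process on $F$ whose transition density satisfies
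\begin{equation}\label{e:hk}
\begin{split}
\frac{C_1}{\mu(B(x,t^{1/\beta}))}\exp\Big(-C_2\Big(\frac{|x-y|^\beta}{t}\Big)^{\frac1{\beta-1}}\Big)&\le \mathsf p_t(x,y)\\
&\le\frac{C_3}{\mu(B(x,t^{1/\beta}))}\exp\Big(-C_4\Big(\frac{|x-y|^\beta}{t}\Big)^{\frac1{\beta-1}}\Big)
\end{split}
\end{equation}
for $x,y\in F$ and $0<t\le1$. The theorem of \cite{CQW} gives such a process on the standard carpet when the weights of the self-similar measure are invariant under all isometries of the square. This is a one-parameter family among the seven-parameter family of all self-similar measures.

Our first theorem decides the question for all of them. Number the eight cells counterclockwise, starting at the lower left corner.

\begin{thm}\label{thm1}
Let $\mu$ be the self-similar measure on the standard Sierpi\'nski carpet with weights $p_1,\dots,p_8>0$, and put $a=p_2/p_1$, $b=p_4/p_1$. Then $\mu$ is admissible if and only if
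\[
p_1=p_3=p_5=p_7,\quad p_2=p_6,\quad p_4=p_8,\quad\text{and}\quad -\frac{2b}{2+b}<\frac1b-\frac1a<\frac{2a}{2+a}.
\]
In this case the process can be chosen to be a diffusion with a self-similar Dirichlet form, and
\[
\max\Big\{\frac2{2+a}+\frac1{2b},\ \frac2{2+b}+\frac1{2a}\Big\}<p_13^{\beta}<\min\Big\{1+\frac1{2a},\ 1+\frac1{2b}\Big\}.
\]
\end{thm}

The measures of \cite{CQW} are those with $a=b$. The three chains of equalities say that $\mu$ is doubling (see \cite{Ki09}), so the theorem shows that doubling is not sufficient. For example, if $a=1$, then $\mu$ is admissible exactly when $b>3/5$. The two bounds on $\beta$ meet on the critical curves; in this example $3^\beta\to54/5$ as $b\downarrow3/5$.

Theorem \ref{thm1} follows from a criterion for general planar carpets. Let $F$ be given by a set $\mcS$ of squares in an $L\times L$ grid, as in Definition \ref{def:carpet}, with weights $p=(p_{ij})_{(i,j)\in\mcS}$. Consider arrays $G=(G_{ij})_{0\le i\le L,\,0\le j<L}$ with $G_{0j}=0$ and $G_{Lj}=1$. We regard $G_{ij}$ and $G_{i+1,j}$ as values on the left and right sides of the square $(i,j)$. For $q=p$ or $q=1/p$, set
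\begin{equation}\label{e:h}
h(q)=\min_G\sum_{(i,j)\in\mcS}q_{ij}(G_{i+1,j}-G_{ij})^2,
\end{equation}
where for $q=1/p$ we require $G$ to be constant on each hole of the first level. Define $v(q)$ by exchanging the two coordinates. We call $p$ \emph{symmetric} if $\mcS$ and $p$ are invariant under $i\mapsto L-1-i$ and under $j\mapsto L-1-j$.

\begin{thm}\label{thm2}
A self-similar measure with symmetric weights $p$ on a planar carpet is admissible if and only if
\begin{equation}\label{e:crit}
h(p)\,h(1/p)<1\quad\text{and}\quad v(p)\,v(1/p)<1.
\end{equation}
In this case the process can be chosen to be a diffusion with a self-similar Dirichlet form, and
\begin{equation}\label{e:beta}
L^2\le\max\{h(1/p),v(1/p)\}<L^\beta<\min\{1/h(p),1/v(p)\}.
\end{equation}
\end{thm}

The symmetry in Theorem \ref{thm1} is a consequence of doubling. This is no longer so if weights are prescribed on the $8^k$ cells of some level $k\ge2$. We call the resulting measures \emph{self-similar of order $k$}. For them, doubling only requires the weights along opposite sides of the square to agree (Lemma \ref{l:geom}). The next theorem therefore covers measures with neither local nor global symmetry.

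\begin{thm}\label{thm3}
There is $\Lambda>1$ with the following property. For every $k\ge1$, every doubling self-similar measure of order $k$ on the standard carpet whose weights satisfy $\max p/\min p\le\Lambda^k$ is admissible.
\end{thm}

One might expect doubling and \eqref{e:crit} to suffice without any further assumption. Proposition \ref{p:example} disproves this, already for order $2$. We do not obtain a complete description of the admissible measures of order $k\ge2$, and we do not address uniqueness or higher dimensions.

Condition \eqref{e:crit} compares a network that has been cut with one that has been shorted, as Sabot's criterion does. Its sufficiency rests on the restoration of isotropy, which Barlow, Hattori, Hattori and Watanabe \cite{BHHW} discovered for equal weights; see \cite{CCQ} for its strong form. A different carpet-like example of non-existence is in \cite{CQ2}. In place of the knight moves of \cite{BB89,CQW}, we use planar duality \cite{Ke} and a version of the gluing of potentials and flows in \cite{BB90}. Averages against the flux through a side also appear in \cite{AES,Mu26}. Our proof of the Harnack inequality follows the scheme of \cite{MS}, and the limiting form is built as in \cite{KZ,Ki23}.

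The paper is arranged as follows. Section \ref{s2} fixes notation. Section \ref{s3} proves the resistance estimates and locates the threshold \eqref{e:crit}. Section \ref{s4} proves resistance estimates without symmetry. Section \ref{s5} derives the Poincar\'e and Harnack inequalities, and Section \ref{s6} constructs the diffusion. Section \ref{s7} treats necessity and completes the proofs.

\section{Notation}\label{s2}

\begin{deff}\label{def:carpet}
Let $L\ge3$, $Q=[0,1]^2$ and $\Phi_s(x)=(x+s)/L$. Let $\mcS\subsetneq\{0,\dots,L-1\}^2$ satisfy the following conditions.
\begin{enumerate}
\item $\mcS$ contains every $s$ for which $\Phi_sQ$ meets $\partial Q$.
\item $\bigcup_{s\in\mcS}\Phi_sQ$ has connected interior.
\item No $2\times2$ block contains exactly two elements of $\mcS$ placed diagonally.
\end{enumerate}
For a word $w\in\mcS^n$, write $|w|=n$, $\Phi_w=\Phi_{w_1}\circ\dots\circ\Phi_{w_n}$ and $Q_w=\Phi_wQ$. Put $F_n=\bigcup_{|w|=n}Q_w$. We call $F=\bigcap_nF_n$ a \emph{planar carpet}. The \emph{standard carpet} has $L=3$ and omits only $(1,1)$.
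\end{deff}

Let $\tF_n=F_n+\Z^2$ and $\tF=F+\Z^2$. An \emph{$n$-cell} is an integer translate of some $Q_w$ with $|w|=n$. A \emph{$k$-hole} is the closure of a component of $\tF_{k-1}\setminus\tF_k$. The holes are pairwise disjoint polygons, and $\tF_n$ is the closure of a Lipschitz domain. Two cells \emph{touch} if they intersect. For words of equal length, $w\sim w'$ means that $Q_w$ and $Q_{w'}$ touch.

Let $p=(p_s)_{s\in\mcS}$ be a positive probability vector, and let $\mu=\sum_sp_s\,\mu\circ\Phi_s^{-1}$ be its self-similar measure. A translate $\Delta$ of $Q_w$ has weight $p_\Delta=p_w=p_{w_1}\cdots p_{w_n}$. Grid lines are $\mu$-null, and $\mu(Q_w)=p_w$. We call $p$ \emph{matched} if
\[
p_{0j}=p_{L-1,j}\quad\text{and}\quad p_{i0}=p_{i,L-1}\qquad\text{for all }i,j.
\]
Symmetric weights are matched, and for $L=3$ the converse holds. A measure of order $k$ on the standard carpet is a self-similar measure for the corresponding pattern with $L=3^k$.

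Constants $C,c$ and those implicit in $\lesssim,\asymp$ do not depend on levels, cells or functions. A constant $C_m$ may also depend on $m$.

\begin{lem}\label{l:geom}
(1). Two distinct touching $n$-cells either share a side, or each share a side with a third $n$-cell through their common point. Any $x,y\in F$ are joined by a path in $F$ of length at most $C|x-y|$.

(2). $\mu$ is doubling if and only if $p$ is matched. In that case touching $n$-cells have comparable weights, and $\mu(B(x,r))\asymp p_w$ for $x\in F\cap Q_w$ and $r\asymp L^{-|w|}$.
\end{lem}
\begin{proof}
(1). The first assertion follows from condition (3) and the disjointness of the holes. Since $\partial Q\subset F$, each point of $F\cap Q_w$ is joined to $\partial Q_w$ by a path in $F$ of length at most $CL^{-|w|}$. This gives the second assertion.

(2). Consider two cells with a common vertical side. After a common prefix and at most one further letter, their addresses continue as $(L-1,j_1)(L-1,j_2)\cdots$ and $(0,j_1)(0,j_2)\cdots$. So their weights are comparable if $p$ is matched. Horizontal sides are similar, and the remaining assertions for matched $p$ follow from (1). Conversely, if $\mu$ is doubling, the touching cells with addresses $(0,0)(L-1,j)^n$ and $(1,0)(0,j)^n$ have comparable measures, uniformly in $n$. Hence $p_{0j}=p_{L-1,j}$, and likewise $p_{i0}=p_{i,L-1}$.
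\end{proof}

\section{Resistance estimates}\label{s3}
In this section $p$ is matched, and its normalization plays no role. The letter $q$ stands for $p$ (the \emph{primal} case) or $1/p$ (the \emph{dual} case).

\begin{deff}
A \emph{medium} is a $\Z^2$-periodic measurable function $\sigma$ that, for some $n\ge0$, lies between two positive constants on $\tF_n$, and outside $\tF_n$ is identically $0$ (a \emph{primal} medium) or identically $\infty$ (a \emph{dual} medium). With $0\cdot\infty=0$, put
\[
E_\sigma(f)=\int_Q\sigma|\nabla f|^2dx.
\]
Let $\mcU_1$ be the set of Lipschitz functions $f:Q\to[0,1]$ with $f(0,\cdot)=0$, $f(1,\cdot)=1$ and $f(\cdot,0)=f(\cdot,1)$. Define $\mcU_2$ by exchanging the coordinates. Set
\[
H(\sigma)=\inf_{\mcU_1}E_\sigma,\qquad V(\sigma)=\inf_{\mcU_2}E_\sigma,\qquad U=H\vee V,\qquad R(\sigma)=U(\sigma)\,U(1/\sigma).
\]
\end{deff}

These numbers are positive and finite. For a medium $\sigma$ of the same type as $q$, let $\Psi_q\sigma$ be the medium of that type which equals $q_s\sigma(Lx)$ on $Q_s$ for $s\in\mcS$. Then
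\begin{equation}\label{e:scal}
E_{\Psi_q^m\sigma}(f)=\sum_{|w|=m}q_wE_\sigma(f\circ\Phi_w),
\end{equation}
provided in the dual case that $f$ is constant on each hole of level at most $m$. We write $\sigma_n=\Psi_p^n1$, so that $1/\sigma_n=\Psi_{1/p}^n1$. We call $p$ \emph{balanced} if
\[
\sup_nR(\sigma_n)<\infty.
\]

\subsection{Duality}
Given $\psi_1\in\mcU_1$ and $\psi_2\in\mcU_2$, define the \emph{side averages} of a Lipschitz function $f$ by
\begin{align*}
P_1&=\int_0^1f(t,0)\,d\psi_1(t,0),&P_3&=\int_0^1f(t,1)\,d\psi_1(t,1),\\
P_2&=\int_0^1f(1,t)\,d\psi_2(1,t),&P_4&=\int_0^1f(0,t)\,d\psi_2(0,t).
\end{align*}
Opposite sides carry the same signed measure, of total mass one. Put $\chi=(\psi_1-\frac12)(\psi_2-\frac12)$. By Stokes' formula,
\begin{equation}\label{e:stokes}
\int_Qdf\wedge d\psi=\begin{cases}P_2-P_4&\text{if }\psi=\psi_2,\\ P_1-P_3&\text{if }\psi=\psi_1,\\ \frac12(P_2+P_4-P_1-P_3)&\text{if }\psi=\chi.\end{cases}
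\end{equation}
For functions of finite energy, the square of the left side is at most $E_\sigma(f)E_{1/\sigma}(\psi)$. Also $E_{1/\sigma}(\chi)\le\frac12(E_{1/\sigma}(\psi_1)+E_{1/\sigma}(\psi_2))$. Hence
\begin{equation}\label{e:ports}
\max_{i,j}|P_i-P_j|^2\le CE_\sigma(f)\big(E_{1/\sigma}(\psi_1)+E_{1/\sigma}(\psi_2)\big).
\end{equation}
Taking $f\in\mcU_1$ or $f\in\mcU_2$ in \eqref{e:stokes} gives
\begin{equation}\label{e:HV}
H(\sigma)V(1/\sigma)\ge1,\qquad V(\sigma)H(1/\sigma)\ge1.
\end{equation}

Let $\sigma$ be primal, and let $\Sigma$ be a closed strip parallel to a primitive vector $z\in\Z^2$. The \emph{conductance across} $\Sigma$ is $X=\inf\int_{\Sigma/\Z z}\sigma|\nabla f|^2$, where $f$ runs over the $z$-periodic Lipschitz functions equal to $0$ on one edge of $\Sigma$ and $1$ on the other. The following form of Thomson's principle is classical.

\begin{lem}\label{l:dual}
(1). If $X>0$, there are Lipschitz functions $\psi$ on $\Sigma$ with $\psi(x+z)=\psi(x)+1$ and $\int_{\Sigma/\Z z}|\nabla\psi|^2/\sigma$ arbitrarily close to $1/X$.

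(2). If a medium is invariant under the reflections in both coordinate axes, then equality holds in \eqref{e:HV}.
\end{lem}
\begin{proof}
(1). Let $J$ be the $L^2$ limit of $\sigma\nabla f_k$ along a minimizing sequence. It is $z$-periodic and divergence free, vanishes where $\sigma=0$, has flux $X$ per period, and satisfies $\int|J|^2/\sigma=X$. So $\pm J/X=\nabla^\perp\psi$ for some $\psi\in H^1_{\rm loc}$ with the required increment and with energy $1/X$. The holes where $\sigma=0$ are disjoint polygons, and $\nabla\psi$ vanishes on them. A partition of unity, translation and mollification give Lipschitz approximations that keep this property.

(2). We may assume that $\sigma$ is primal. Apply (1) to $\Sigma=[0,1]\times\R$, for which $X=H(\sigma)$. Replace $\psi$ by its odd part in $x_2$, average with the reflection $x_1\mapsto1-x_1$, and truncate to $[0,1]$. The result lies in $\mcU_2$ and has no larger energy. The other equality is proved in the same way.
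\end{proof}

\subsection{Upper bounds}
Let $g$ be a function on the vertices $Q\cap L^{-m}\Z^2$, and let $\psi_i\in\mcU_i$. Take a grid square with corner values $g_{00},g_{10},g_{01},g_{11}$, identify it with $Q$, and put on it the function
\[
g^\sharp=(1-\psi_1)(1-\psi_2)g_{00}+\psi_1(1-\psi_2)g_{10}+(1-\psi_1)\psi_2g_{01}+\psi_1\psi_2g_{11}.
\]
These pieces agree on common sides, so $g^\sharp$ is Lipschitz on $Q$. In the dual case we always require $g$ to be constant on each hole of level at most $m$. Let $D_m^1(g)$ be the sum, over $|w|=m$ and the two horizontal sides of $Q_w$, of $q_w$ times the squared increment of $g$. Define $D_m^2(g)$ using the vertical sides. By \eqref{e:scal},
\begin{equation}\label{e:interp}
E_{\Psi_q^m\sigma}(g^\sharp)\le2E_\sigma(\psi_1)D_m^1(g)+2E_\sigma(\psi_2)D_m^2(g).
\end{equation}
We call $g$ \emph{feasible} if it takes values in $[0,1]$ and satisfies the boundary conditions of $\mcU_1$. Then $g^\sharp\in\mcU_1$.

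\begin{lem}\label{l:upper}
For every medium $\sigma$ of the same type as $q$ and every $m\ge1$,
\begin{align}
U(\Psi_q^m\sigma)&\le C\,U(\Psi_q^m1)\,U(\sigma),\label{e:sub}\\
H(\Psi_q\sigma)&\le\tfrac12\Big(\sum_jq_{0j}\Big)H(\sigma),\label{e:one}\\
H(\Psi_q^m\sigma)&\le C\,h(q)^mH(\sigma)+C_mV(\sigma).\label{e:rows}
\end{align}
The same holds with the two coordinates exchanged.
\end{lem}
\begin{proof}
For \eqref{e:sub}, let $f\in\mcU_1$ have finite energy for $\Psi_q^m1$. At a vertex $x$ of an $m$-cell, let $g(x)$ be the mean of $f$ over a side $e\ni x$ of an $m$-cell in $Q$. If $x$ lies on a vertical side of $Q$ or on the boundary of a hole, choose $e$ inside that set. At the other vertices on the bottom and top of $Q$, choose corresponding horizontal sides. At vertices interior to holes, put $g=f$. Then $g$ is feasible. The trace and Poincar\'e inequalities on a square, with Lemma \ref{l:geom}, give $D^1_m(g)+D^2_m(g)\lesssim E_{\Psi_q^m1}(f)$. Now use \eqref{e:interp}.

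For \eqref{e:one}, use $\psi_1/2$ on each cell of the first column, $(1+\psi_1)/2$ on each cell of the last column, and the constant $1/2$ in between.

For \eqref{e:rows}, it suffices by \eqref{e:interp} to find feasible $g_m$ with $D^1_m(g_m)\le Ch(q)^m$. Let $h_0=(\sum_i1/q_{i0})^{-1}$. The bottom and top rows show that $h(q)\ge2h_0$. Let $\xi_m$ be the function on $[0,1]\cap L^{-m}\Z$ that increases from $0$ to $1$ with least energy for the conductances $q_{i_10}\cdots q_{i_m0}$. Its energy is $h_0^m$.

Fix a minimizer $G$ in \eqref{e:h} with values in $[0,1]$. Fix also a feasible function $G'$ of level one, which in the dual case has the same value as $G$ on each $1$-hole. Start with $g_0=x_1$. At the vertices of the square $(i,j)$ that are not on its top or bottom side, put
\[
g_{m+1}=G_{ij}+(G_{i+1,j}-G_{ij})\,g_m\circ\Phi_{(i,j)}^{-1}.
\]
On each horizontal side of the first grid, let $g_{m+1}$ interpolate between the two values of $G'$ by means of $\xi_m$. This defines a feasible function. Since $p$ is matched,
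\[
D^1_{m+1}(g_{m+1})\le h(q)D^1_m(g_m)+Ch_0^m,
\]
and the required bound follows from $h_0\le h(q)/2$.
\end{proof}

By \eqref{e:sub} and Fekete's lemma, $\kappa=\lim U(\sigma_n)^{1/n}$ exists and $U(\sigma_n)\gtrsim\kappa^n$. The analogous statement holds for $1/\sigma_n$. If $p$ is balanced, these two lower bounds and \eqref{e:HV} give
\begin{equation}\label{e:kappa}
H(\sigma_n)\asymp V(\sigma_n)\asymp\kappa^n,\qquad H(1/\sigma_n)\asymp V(1/\sigma_n)\asymp\kappa^{-n}.
\end{equation}

\subsection{The threshold}

\begin{prop}\label{p:threshold}
Symmetric weights $p$ are balanced if and only if \eqref{e:crit} holds. In that case
\[
\max\{h(p),v(p)\}<\kappa<\min\{1/h(1/p),1/v(1/p)\}.
\]
\end{prop}
\begin{proof}
Write $H_n=H(\sigma_n)$, $V_n=V(\sigma_n)$ and $x_n=H_n/V_n$. By Lemma \ref{l:dual}, $H(1/\sigma_n)=1/V_n$ and $V(1/\sigma_n)=1/H_n$. So $R(\sigma_n)=\max\{x_n,1/x_n\}$.

Assume \eqref{e:crit}. Applying \eqref{e:rows} in both the primal and the dual case, we get
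\[
x_{n+m}\le\big(Ch(p)^mH_n+C_mV_n\big)\big(Ch(1/p)^m/V_n+C_m/H_n\big).
\]
Fix $m$ with $C^2h(p)^mh(1/p)^m\le\frac12$. Then $x_{n+m}\le x_n/2+C_m'$ when $x_n\ge1$. When $x_n\le1$, \eqref{e:one} gives $x_{n+m}\le C_m'$. Hence $x_n$ is bounded. In the same way, $1/x_n$ is bounded.

Conversely, let $p$ be balanced, and let $(q,\sigma)$ be $(p,\sigma_n)$ or $(1/p,1/\sigma_n)$. We claim that there is $\varepsilon>0$, independent of $n$, with
\begin{equation}\label{e:strict}
H(\Psi_q\sigma)\ge(h(q)+\varepsilon)H(\sigma).
\end{equation}
By \eqref{e:kappa}, this gives $h(p)<\kappa<1/h(1/p)$. Exchanging the coordinates then completes the proof.

Choose $\psi_i\in\mcU_i$ nearly optimal for $1/\sigma$. By averaging, we may assume that $\psi_i-\frac12$ is odd under $x_i\mapsto1-x_i$ and even under the other reflection of $Q$. Then $\psi_1,\psi_2,\chi$ are mutually orthogonal for $E_{1/\sigma}$. Given $\delta>0$, we may also assume that $E_{1/\sigma}(\psi_2)\le(1+\delta)/H(\sigma)$. The energies of $\psi_1$ and $\chi$ are at most $C/H(\sigma)$, since $p$ is balanced. So \eqref{e:stokes} and Bessel's inequality give
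\[
(1+\delta)E_\sigma(f)\ge H(\sigma)\big[(P_2-P_4)^2+c(P_1-P_3)^2+c(P_2+P_4-P_1-P_3)^2\big],
\]
with $c>0$ independent of $n$ and $\delta$.

Apply this to each $f\circ\Phi_s$, where $f\in\mcU_1$ has finite energy for $\Psi_q\sigma$. Adjacent cells have the same average on their common side. Letting $\delta\to0$, we obtain $H(\Psi_q\sigma)\ge h'H(\sigma)$, where $h'$ is the minimum of $\sum_sq_s[\cdots]$ over all assignments of values to the sides of the first grid. The values must be $0$ on the left of $Q$ and $1$ on its right, and in the dual case constant on each $1$-hole.

Clearly $h'\ge h(q)$. Suppose that equality holds. Then some minimizer $G$ of \eqref{e:h} extends to the horizontal sides so that in every cell
\[
\text{top value}=\text{bottom value}=\tfrac12(\text{left value}+\text{right value}).
\]
The increments of $G$ along the bottom row are positive, because that row is an independent series network. The first column contains no hole, so $G_{1j}$ does not depend on $j$ and is positive.

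In the primal case this is impossible, since a minimizer has $G_{1j}=0$ in every row $j$ that contains a removed square.

In the dual case, let $i$ be the first column that contains a removed square, and let $(i,j)$ be the lowest such square. By induction on the columns, $G_{ij'}$ does not depend on $j'$. The top value of the cell $(i,j-1)$ is the value of the hole, namely $G_{ij}$. So $G$ has zero increment across this cell, and hence across every cell below it. This contradicts the positivity along the bottom row.

Thus $h'>h(q)$, which proves \eqref{e:strict}.
\end{proof}

\section{Resistance estimates without symmetry}\label{s4}
In this section $F$ is the standard carpet, all weights equal $1$, and distances are taken in the supremum norm. For an arbitrary primal medium $\sigma$, write $\sigma^m=\Psi_p^m\sigma$ and $U^*(\sigma)=U(1/\sigma)$. We prove the following.

\begin{prop}\label{p:contract}
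There are $N\ge1$ and $C$ such that $R(\sigma^N)\le\frac14R(\sigma)+C$ for every primal medium $\sigma$.
\end{prop}

Here $h(p)=v(p)=2/3$ and $h(1/p)=v(1/p)=7/6$. By Proposition \ref{p:threshold}, \eqref{e:sub} and \eqref{e:kappa}, there is $\lambda\in(7/6,3/2)$ with
\begin{equation}\label{e:lambda}
U(\sigma^m)\le C_0\lambda^{-m}U(\sigma),\qquad U^*(\sigma^m)\le C_0\lambda^mU^*(\sigma).
\end{equation}
We will improve one of these two bounds when $R(\sigma)$ is large. Roughly speaking, either dual curves can pass between holes of the same level, and then they confine primal curves to straight lines, or they cannot, and then $U^*$ grows slowly.

\subsection{Moduli}
For a medium $\tau$ and a family $\Gamma$ of rectifiable curves in $\R^2$, let $\Mod_\tau(\Gamma)=\inf\int_Q\tau\rho^2$. The infimum is over bounded, $\Z^2$-periodic Borel functions $\rho\ge0$ with $\int_\gamma\rho\,ds\ge1$ for all $\gamma\in\Gamma$. The modulus is subadditive in $\Gamma$.

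A \emph{crossing} is a curve joining two consecutive lines of the integer grid. We have
\begin{equation}\label{e:mod}
U(\tau)\le\Mod_\tau(\text{crossings})\le4U(\tau).
\end{equation}
For the second inequality, take $\rho=\Lip\psi_1+\Lip\psi_2$, where $\psi_i\in\mcU_i$ is extended so that $\psi_i-x_i$ is periodic and $\Lip$ is the pointwise Lipschitz constant. For the first, truncate at $1$ the $\rho$-distance from a grid line. If $\tau=\sigma^m$, this distance can be taken within $\tF_m$ and then extended to the holes. So for $\tau=\sigma^m$ the first inequality needs only the crossings contained in $\tF_m$.

An \emph{$m$-step} is an arc in $\tF_m$ joining two consecutive lines of the grid $3^{-m}\Z^2$. Let $\mathcal A$ be a periodic union of $m$-cells, with $A$ cells per period. Suppose that each curve of $\Gamma$ contains $n$ non-overlapping $m$-steps in $\mathcal A$. Using the function $n^{-1}3^m\rho(3^mx)1_{\mathcal A}(x)$, we get from \eqref{e:mod}
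\begin{equation}\label{e:steps}
\Mod_{\sigma^m}(\Gamma)\le4An^{-2}U(\sigma),\qquad\Mod_{1/\sigma^m}(\Gamma)\le4An^{-2}U^*(\sigma).
\end{equation}

Let $T(\sigma)$ be the modulus, for $1/\sigma$, of the curves of diameter at least $2$. Let $\mathcal Z$ be the set of primitive vectors $z\in\Z^2$ of norm at most $21$. For $z\in\mathcal Z$ put
\[
\pi_z(x)=z_2x_1-z_1x_2,\qquad\Sigma_z=\{|\pi_z|\le K_0\},
\]
where $K_0$ is fixed so that every $\Sigma_z$ contains $[-30,30]^2$. Let $X_z(\sigma)>0$ be the conductance across $\Sigma_z$. The integer translates of $\Sigma_z$ have bounded overlap. So a $z$-periodic function $\rho$ on $\Sigma_z$ can be made $\Z^2$-periodic by summing its distinct translates, at the cost of a constant factor in the energy.

\subsection{Dual curves}

\begin{lem}\label{l:short}
$U^*(\sigma^m)\le CU^*(\sigma)+C8^mT(\sigma)$ for $m\ge1$.
\end{lem}
\begin{proof}
It suffices to bound the modulus of the curves that cross the strip $0\le x_2\le1$. The \emph{obstacles} are the two closed half-planes outside the strip, which have level $0$, and the holes of level at most $m$ in the strip.

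Given a curve, start with the lower half-plane, and repeatedly pass from the last visit to an obstacle to the next obstacle met. This gives distinct obstacles $O_0,\dots,O_n$ leading to the upper half-plane, joined by non-overlapping arcs in $\tF_m$. The curves for which one of these arcs has diameter at least $2\cdot3^{-m}$ have modulus at most $8^mT(\sigma)$, by scaling. For the remaining curves, consecutive obstacles are at distance exactly $3^{-m}$, and each arc contains an $m$-step.

Define \emph{links} recursively. The $0$-link is the pair of half-planes. If a $(k-1)$-cell $\Delta$ touches both members of a $(k-1)$-link, then either member $O$ forms a $k$-link with the central hole of $\Delta$. This link is \emph{flat} if $O$ contains a side of $\Delta$.

Consider a sequence of distinct obstacles of level at most $k$ that joins the half-planes and has consecutive distances $3^{-k}$. Two obstacles of level less than $k$ are further apart than this, and so are two $k$-holes. Hence every second member is a $k$-hole, and its two neighbours touch the $(k-1)$-cell containing it. Deleting the $k$-holes leaves a sequence of the same kind for $k-1$. By induction, $n=2^m$ and every pair $(O_i,O_{i+1})$ is an $m$-link.

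Three cells touch both members of a flat link, and they produce four flat links and two others. One cell touches both members of a non-flat link, and it produces two non-flat links. There are two $1$-links per period, so there are $O(4^m)$ $m$-links per period. All the arcs lie within $2\cdot3^{-m}$ of the $m$-holes of these links. Now apply \eqref{e:steps} with $A=O(4^m)$ and $n=2^m$.
\end{proof}

\begin{lem}\label{l:long}
$T(\sigma^m)\le CU^*(\sigma)+C_m/\min\{X_z(\sigma^j):z\in\mathcal Z,\ 1\le j\le m\}$ for $m\ge1$.
\end{lem}
\begin{proof}
A \emph{$k$-hop} is an arc in $\tF_{k-1}$, of diameter at most $60\cdot3^{-k}$, that joins two distinct $k$-holes. Dilate it by $3^{k-1}$ and translate it by an integer vector. It then joins the central hole $O$ of $Q$ to $O+lz$ inside $\Sigma_z$, for some $z\in\mathcal Z$ and some integer $l\ne0$. Take $\psi$ from Lemma \ref{l:dual} for the medium $\sigma^{m-k+1}$. It is constant on both holes, and its two values differ by $l$. Periodizing and rescaling $\Lip\psi$, and restricting it to $\tF_{k-1}$, we see that the curves containing a $k$-hop for some $k\le m$ have modulus bounded by the last term of the lemma.

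Now let $\gamma$ have diameter at least $2$ and contain no such hop. We show by induction that, for $0\le k\le m$, it contains non-overlapping arcs in $\tF_k$ whose diameters $\ell_i3^{-k}$ satisfy
\begin{equation}\label{e:excess}
\sum_i(\ell_i-1)_+\ge(2.9)^k.
\end{equation}
This holds for $k=0$. Take an arc of stage $k<m$ with $\ell>1$, and shorten it so that its endpoints realize its diameter. The procedure of the previous proof gives $n\ge0$ distinct $(k+1)$-holes and $n+1$ arcs that join them to each other and to the endpoints. Each of these arcs is a point or lies in $\tF_{k+1}$. Their diameters $\ell_i'3^{-k-1}$ satisfy $\sum\ell_i'+n\ge3\ell$. Therefore
\[
e:=\sum_i(\ell_i'-1)_+\ge3(\ell-1)-2(n-1).
\]
If $n\ge2$, the $n-1$ inner arcs are not hops, so $n-1\le e/59$. In all cases $e\ge3\cdot\frac{59}{61}(\ell-1)\ge2.9(\ell-1)$. This proves \eqref{e:excess}.

An interval of length $3^{1-m}$ contains two consecutive intervals of the grid $3^{-m}\Z$, and the strip over one of them meets no open $m$-hole. So an arc in $\tF_{m-1}$ of diameter $\ell3^{1-m}$ contains at least $\ell-1$ non-overlapping $m$-steps. Thus $\gamma$ contains at least $(2.9)^{m-1}$ of them. Apply \eqref{e:steps} with $A=8^m$, noting that $8<(2.9)^2$.
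\end{proof}

\subsection{Primal curves}

\begin{lem}\label{l:primal}
$U(\sigma^m)\le C(2/3)^mU(\sigma)+C_mX_z(\sigma)$ for $z\in\mathcal Z$ and $m\ge1$.
\end{lem}
\begin{proof}
Write $\pi=\pi_z$ and $K=2K_0+1$, and let $\gamma\subset\tF_m$ be a crossing. If $\pi$ oscillates by more than $K3^{-m}$ on $\gamma$, then $3^m\gamma$ crosses an integer translate of $\Sigma_z$. Such curves have modulus at most $C8^mX_z(\sigma)$. Assume from now on that the oscillation is at most $K3^{-m}$.

Let $O$ be the open central hole of $Q$. The interval $\pi(O)$ has centre $t_0\in\frac12\Z$ and length at least $1/3$. For $j\in\Z$, the open strip $\pi^{-1}(\pi(O)+j)$ is cut into bounded pieces by integer translates of $O$. For $k<m$, the curve $3^k\gamma$ avoids these translates and has diameter at least $3^k$. Hence there is a constant $k_0$ such that, for $k_0\le k<m$, the interval $\pi(3^k\gamma)$ is not contained in $t_0+\Z+(-\frac16,\frac16)$.

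Put $s(x)=\pi(x)-t_0+\frac12$. Since $3^ks(x)\equiv s(3^kx)\pmod1$, we obtain
\[
\dist(3^ks(x),\Z)\le\tfrac13+K3^{k-m}\qquad\text{for }x\in\gamma,\ k_0\le k<m.
\]
Let $\mathcal K$ be the middle-third Cantor set. By considering the first $k\ge k_0$, if any, with $3^ks(x)\in(\frac13,\frac23)+\Z$, we find
\[
\dist(3^{k_0}s(x),\mathcal K+\Z)\le K3^{k_0-m}.
\]
So $s(x)$ lies modulo $1$ in a fixed union of $O(2^m)$ intervals of length $3^{-m}$. These curves therefore lie in a fixed union of $O(6^m)$ cells per period, and each contains $3^m$ non-overlapping $m$-steps. Now use \eqref{e:steps} and \eqref{e:mod}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:contract}]
Let $\delta>0$. For $m,n\ge1$, put $X=\min\{X_z(\sigma^j):z\in\mathcal Z,\ 1\le j\le n\}$. Apply Lemma \ref{l:short} to $\sigma^n$, and then use \eqref{e:lambda} and Lemma \ref{l:long}. This gives
\[
U^*(\sigma^{m+n})\le C(\lambda^n+8^m)U^*(\sigma)+C_{m,n}/X.
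\]
Since $\lambda>1$, we can choose $m$ and then $n$ so that $C(\lambda^n+8^m)\le\delta\lambda^{m+n}$. By \eqref{e:lambda}, for $N\ge m+n$,
\begin{equation}\label{e:alt1}
U^*(\sigma^N)\le C_0\delta\lambda^NU^*(\sigma)+C_N/X.
\end{equation}
Next apply Lemma \ref{l:primal} to the $\sigma^j$ and $z$ that attain $X$. Since $2\lambda/3<1$, we can fix $N$, independently of $\sigma$, so that also
\begin{equation}\label{e:alt2}
U(\sigma^N)\le\delta\lambda^{-N}U(\sigma)+C_NX.
\end{equation}
If $C_N/X\le\delta\lambda^NU^*(\sigma)$, then \eqref{e:alt1} and \eqref{e:lambda} give $R(\sigma^N)\le C_0(C_0+1)\delta R(\sigma)$. Otherwise $XU^*(\sigma)\le C_N/\delta$, and then \eqref{e:alt2} and \eqref{e:lambda} give $R(\sigma^N)\le C_0\delta R(\sigma)+C'$ for a constant $C'$. It remains to take $\delta$ small.
\end{proof}

\section{Poincar\'e and Harnack inequalities}\label{s5}
In this section and the next, $F$ is any planar carpet and $p$ is a matched, balanced probability vector. Write $E_n=E_{\sigma_n}$, and let $\mu_n=L^{2n}\sigma_n\,dx$ on $Q$. These probability measures converge weakly to $\mu$. From $E_n(x_1)=L^{-2n}$, \eqref{e:one} and \eqref{e:kappa}, we have
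\begin{equation}\label{e:ksmall}
\kappa\le L^{-2},\qquad2\kappa\le\sum_jp_{0j},\qquad2\kappa\le\sum_ip_{i0}.
\end{equation}
Fix $\psi_i^n\in\mcU_i$ with $E_{1/\sigma_n}(\psi_i^n)\lesssim\kappa^{-n}$, taking $\psi_i^0=x_i$. Put $c_w=p_w\kappa^{-|w|}$.

\begin{lem}\label{l:PI}
For $0\le k\le n$ and $f\in H^1(\operatorname{int}F_n)$,
\[
\sum_{|w|=k}c_w\Var_{\mu_{n-k}}(f\circ\Phi_w)\le C\kappa^{-n}E_n(f).
\]
\end{lem}
\begin{proof}
By \eqref{e:scal} and density, we may take $k=0$ and $f$ Lipschitz. Let $a_n(f)$ be the side average $P_4$ formed with $\psi_2^n$. We claim that
\begin{equation}\label{e:child}
|a_n(f)-a_{n-1}(f\circ\Phi_s)|^2\lesssim\kappa^{-n}E_n(f)\qquad\text{for }s\in\mcS.
\end{equation}
Let $\psi\in\mcU_2$ consist of copies of $\psi_2^{n-1}$ on the bottom row, and equal $1$ above that row. Its energy for $1/\sigma_n$ is $O(\kappa^{-n})$, and the average $P_4$ formed with it is $a_{n-1}(f\circ\Phi_{(0,0)})$. The pairs $(\psi_1^n,\psi_2^n)$ and $(\psi_1^n,\psi)$ have the same $P_1$. So \eqref{e:ports} gives \eqref{e:child} for $s=(0,0)$. For the other $s$, apply \eqref{e:ports} in each cell along a chain of cells with common sides.

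Let $f_j$ equal $a_{n-j}(f\circ\Phi_w)$ on $Q_w$, for $|w|=j$. By \eqref{e:child} and \eqref{e:scal}, $\|f_{j+1}-f_j\|^2_{L^2(\mu_n)}\lesssim\kappa^{j-n}E_n(f)$. The Poincar\'e inequality on a square gives $\|f-f_n\|^2_{L^2(\mu_n)}\lesssim E_n(f)$. Since $\kappa<1$ and $f_0$ is constant, the lemma follows by summation.
\end{proof}

For a union $\Delta$ of $k$-cells, let $\Delta^*$ be the union of the $k$-cells touching it. Call $u\in H^1_{\rm loc}(\tF_n)$ \emph{harmonic} if $\int\sigma_n\nabla u\cdot\nabla f=0$ for all compactly supported $f\in H^1(\tF_n)$. Such a function is continuous by the De Giorgi--Nash theorem. Every component of $\{u>t\}$ or $\{u<t\}$ is unbounded, as one sees by testing with $u-t$ on a bounded component. Below, extrema and oscillations are taken over points of $\tF_n$.

\begin{lem}\label{l:harnack}
Let $u$ be harmonic on $\tF_n$, and let $\Delta$ be a $k$-cell with $k\le n$.

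(1). If $g=u$, or if $u>0$ on $\Delta^*$ and $g=\log u$, then
\[
\osc(g;\Delta)^2\lesssim\delta^2:=\frac{\kappa^{k-n}}{p_\Delta}\int_{\Delta^*}\sigma_n|\nabla g|^2.
\]

(2). If $u>0$ on $\Delta^{**}$, then $\max_\Delta u\le C\min_\Delta u$.
\end{lem}
\begin{proof}
(1). Let $\mathcal B$ be the $3\times3$ block of grid squares centred at $\Delta$. We first show that, for any continuous $H^1$ function $g$ on $\Delta^*\cap\tF_n$, any two paths in this set from $\Delta$ to $\partial\mathcal B$ contain points at which the values of $g$ differ by $O(\delta)$. By approximation, uniformly and in $H^1$, we may assume that $g$ is smooth.

A \emph{run} is a maximal string of consecutive $k$-cells in a row or column of $\mathcal B$. On a horizontal run, let $\psi$ consist of copies of $\psi_2^{n-k}$. Then $\int|\nabla g||\nabla\psi|\lesssim\delta$ over the run. By the coarea formula, there is $t\in(0,1)$, different from the values of $\psi$ on the holes, such that $\{\psi=t\}$ has finite length and $\int_{\{\psi=t\}}|\nabla g|\,ds\lesssim\delta$. This level set separates the top of the run from its bottom. So it contains an arc in $\tF_n$ that joins the two ends of the run, and on which $g$ oscillates by $O(\delta)$. Vertical runs are treated in the same way.

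The arcs of two runs through a common cell intersect. By Lemma \ref{l:geom}, the union of all the arcs is connected, so $g$ oscillates by $O(\delta)$ on it. A path from $\Delta$ to $\partial\mathcal B$ crosses some run between its two long sides, and hence meets this union. This proves the assertion.

For the functions $g$ in (1), there are paths from $\Delta$ to $\partial\mathcal B$ in $\{g>\max_\Delta g-\varepsilon\}$ and in $\{g<\min_\Delta g+\varepsilon\}$, for every $\varepsilon>0$. So (1) follows.

(2). Take the vertex function of level $k$ that equals $1$ at the vertices of the cells of $\Delta^*$ and $0$ at all others. Interpolate it as in \eqref{e:interp}, with $\psi_i$ nearly optimal for $\sigma_{n-k}$. We obtain $\varphi$ on $\tF_n$, equal to $1$ on $\Delta^*$ and supported in $\Delta^{**}$, with
\begin{equation}\label{e:cut}
\int\sigma_n|\nabla\varphi|^2\lesssim p_\Delta\kappa^{n-k}.
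\end{equation}
Testing with $\varphi^2/u$ gives $\int\sigma_n\varphi^2|\nabla\log u|^2\le4\int\sigma_n|\nabla\varphi|^2$. Now apply (1) to $\log u$.
\end{proof}

For $f\in L^2(F,\mu)$, define
\[
M_k(f)=\sum_{|w|=k}c_w\Var_\mu(f\circ\Phi_w),\qquad M(f)=\sup_{k\ge0}M_k(f).
\]

\begin{prop}\label{p:coord}
There are $\theta\in(0,1)$ and a continuous map $u=(u^1,u^2):\tF\to\R^2$ such that $u(x)-x$ is $\Z^2$-periodic and $M(u^i\circ\Phi_w)\lesssim\theta^{2|w|}$ for $i=1,2$ and all words $w$.
\end{prop}
\begin{proof}
Let $u_n$ minimize $E_n$ among the functions in $H^1_{\rm loc}(\tF_n)$ for which $u_n-x_1$ is periodic. It is harmonic, and we normalize it by $u_n(0)=0$. Since $E_n(u_n)\le H(\sigma_n)\lesssim\kappa^n$, Lemma \ref{l:harnack}(1) shows that its oscillation on each $0$-cell is bounded uniformly in $n$.

Applying Lemma \ref{l:harnack}(2) to the cells of $\Delta^*$ gives $\osc(u_n;\Delta^*)\le\theta^2\osc(u_n;\Delta^{***})$ for a constant $\theta<1$. If $\Delta$ is a $(k+2)$-cell inside a $k$-cell $\Delta_0$, then $\Delta^{***}\subset\Delta_0^*$. Hence
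\[
\osc(u_n;\Delta^{**})\lesssim\theta^k\qquad\text{for all $k$-cells }\Delta,\ k\le n.
\]
The Caccioppoli inequality with the cutoff \eqref{e:cut} now gives $E_{n-k}(u_n\circ\Phi_w)\lesssim\theta^{2k}\kappa^{n-k}$ for $|w|=k$.

By the oscillation bound, a subsequence of $u_n$ converges uniformly on $\tF$ to a continuous function $u^1$, and the variances of $u_n\circ\Phi_w$ for $\mu_{n-|w|}$ converge to those of $u^1\circ\Phi_w$ for $\mu$. Lemma \ref{l:PI} then gives $M(u^1\circ\Phi_w)\lesssim\theta^{2|w|}$. The function $u^2$ is constructed in the same way.
\end{proof}

\section{Scaling limits}\label{s6}

\begin{thm}\label{t:exist}
If $p$ is matched and balanced, then $\mu$ is admissible, with $L^{-\beta}=\kappa$. The process is the diffusion of a strongly local regular Dirichlet form $(\mcE,\mcF)$ on $L^2(F,\mu)$ with core $\mathcal C=\{f\in C(F):M(f)<\infty\}$. A continuous function $f$ lies in $\mathcal C$ if and only if every $f\circ\Phi_s$ does, and
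\begin{equation}\label{e:ss}
\mcE(f)=L^\beta\sum_{s\in\mcS}p_s\,\mcE(f\circ\Phi_s)\qquad\text{for }f\in\mathcal C.
\end{equation}
\end{thm}

We use the following known criterion, in which $\Gamma$ denotes the energy measure. Let $\mu$ be doubling, let $\beta\ge2$, and let $(\mcE,\mcF)$ be a strongly local regular Dirichlet form on $L^2(F,\mu)$. Suppose that for every ball $B=B(x,r)$ with $r\le\operatorname{diam}F$ there is a cutoff function $\varphi\in\mcF$ for $B\subset2B$ such that, for all quasi-continuous $f\in\mcF$,
\begin{align}
\inf_{a\in\R}\int_B(f-a)^2d\mu&\le Cr^\beta\,\Gamma(f)(CB),\label{e:PI}\\
\int_{2B}f^2d\Gamma(\varphi)&\le C\,\Gamma(f)(2B)+Cr^{-\beta}\int_{2B}f^2d\mu.\label{e:CS}
\end{align}
Then there is a continuous heat kernel that satisfies the upper bound in \eqref{e:hk}, and the lower bound when $|x-y|\le ct^{1/\beta}$. This is \cite[Theorem 4.5]{KM} combined with \cite[Lemma 6.2]{Mu24}. By Lemma \ref{l:geom}(1), the usual chaining argument \cite{GT} then gives the full lower bound. Eriksson-Bique \cite{EB} has shown that a capacity bound can replace \eqref{e:CS}. We verify \eqref{e:CS} directly from the decay of energy, an approach taken from \cite{An}.

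\begin{proof}[Proof of Theorem \ref{t:exist}]
\emph{Step 1: a limiting energy.} Regard $\kappa^{-n}E_n$ as a functional on $C(Q)$, equal to $\infty$ on functions that are not Lipschitz. Along a subsequence, it $\Gamma$-converges in the uniform topology to a quadratic form $A:C(Q)\to[0,\infty]$; see \cite[Theorems 8.5 and 11.10]{DM}. Composition with a $1$-Lipschitz function does not increase $A$. Put
\[
f_w=\int f\circ\Phi_w\,d\mu,\qquad N_k(f)=\sum_{|w|=k}\sum_{w'\sim w}c_w(f_w-f_{w'})^2.
\]
We claim that, for $f\in C(Q)$,
\begin{equation}\label{e:comp}
M(f)\lesssim A(f)\lesssim\liminf_kN_k(f)\lesssim\limsup_kM_k(f).
\end{equation}
The first inequality follows from Lemma \ref{l:PI}, applied to a recovery sequence.

For the second, define $g$ at a vertex $x$ of level $k$ by $g(x)=f_w$ for some $k$-cell $Q_w\ni x$, and by $g(x)=f(x)$ if there is no such cell. Interpolate with $\psi_i$ nearly optimal for $\sigma_{n-k}$. By \eqref{e:interp}, $\kappa^{-n}E_n(g^\sharp)\lesssim N_k(f)$. Moreover $\|g^\sharp-f\|_\infty\to0$ as $k\to\infty$, uniformly in $n\ge k$. This gives the second inequality.

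For the third, let $S=\sum_jp_{0j}$, and let $m_j=S^{-j}\sum p_wf_w$, where the sum is over the $j$-cells along the left side of $Q$. Then $m_0=\int f\,d\mu$. Also $m_j\to\int f(0,t)\,\nu(dt)$, where $\nu$ is the self-similar measure on $[0,1]$ with weights $p_{0j}/S$. By Jensen's inequality and \eqref{e:ksmall},
\[
|m_{j+1}-m_j|^2\lesssim(\kappa/S)^jM_j(f)\le2^{-j}M_j(f).
\]
Since $p$ is matched, the right side of $Q$ gives the same measure $\nu$. The horizontal sides are treated likewise. So whenever $Q_w$ and $Q_{w'}$ share a side,
\begin{equation}\label{e:nb}
(f_w-f_{w'})^2\lesssim\sum_{j\ge0}2^{-j/2}\big(M_j(f\circ\Phi_w)+M_j(f\circ\Phi_{w'})\big).
\end{equation}
With Lemma \ref{l:geom}, this gives $N_k\lesssim\sum_j2^{-j/2}M_{k+j}$, and \eqref{e:comp} follows. In particular, $A(f)$ depends only on $f|_F$.

\emph{Step 2: the Dirichlet form.} We have $M_{k+j}(f)=\sum_{|w|=k}c_wM_j(f\circ\Phi_w)$, which gives the assertion about membership in $\mathcal C$. Put $A_k(f)=\sum_{|w|=k}c_wA(f\circ\Phi_w)$. By \eqref{e:comp},
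\[
M(f)\lesssim\sup_jM_{k+j}(f)\lesssim A_k(f)\lesssim\liminf_jN_{k+j}(f)\lesssim M(f),
\]
uniformly in $k$. Fix a Banach limit, and for $f\in\mathcal C$ let $\mcE(f)$ be the limit of $A_k(f)$. Then $\mcE$ is a Markovian quadratic form, $\mcE\asymp M$, and \eqref{e:ss} holds with $L^\beta=1/\kappa$. Note that $\beta\ge2$ by \eqref{e:ksmall}. Since $M$ is lower semicontinuous on $L^2(F,\mu)$, the form is closable. Let $(\mcE,\mcF)$ be its closure.

With $u$ as in Proposition \ref{p:coord}, put $\hat u_k(y)=L^{-k}u(L^ky)$ for $y\in F$. Then $|\hat u_k(y)-y|\le CL^{-k}$, and every Lipschitz function of $\hat u_k$ lies in $\mathcal C$. So the algebra $\mathcal C$ contains the constants and separates points, and the form is regular and conservative.

Suppose that $f\in\mathcal C$ is constant near the support of $g\in\mathcal C$. Then one of the two functions is constant on each sufficiently small cell, so $\mcE(f,g)=0$ by \eqref{e:ss}. Hence the form is strongly local; see \cite[Section 3.1]{FOT}. Finally, \eqref{e:ss} and the identity $\int g\,d\Gamma(f)=\mcE(f,fg)-\frac12\mcE(f^2,g)$ give
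\begin{equation}\label{e:em}
\Gamma(f)=\sum_{|w|=k}c_w\,\Gamma(f\circ\Phi_w)\circ\Phi_w^{-1}\qquad\text{for }f\in\mathcal C.
\end{equation}

\emph{Step 3: the two inequalities.} By density, it suffices to consider $f\in\mathcal C$. For \eqref{e:PI}, choose $k\ge0$ with $L^{-k}\asymp r$ so that $B$ is covered by the cells touching one $k$-cell $Q_w\ni x$. By \eqref{e:nb}, Lemma \ref{l:geom} and \eqref{e:em},
\[
\int_B(f-f_w)^2d\mu\lesssim\sum_{w'\sim w}p_{w'}\mcE(f\circ\Phi_{w'})\lesssim r^\beta\,\Gamma(f)(CB).
\]

For \eqref{e:CS}, suppose first that $\phi\in\mathcal C$ satisfies $\mcE(\phi\circ\Phi_w)\lesssim\theta^{2|w|}$ for all $w$. Put
\[
I_j=\Big(\sum_{|w|=j}c_w\,\mcE(\phi\circ\Phi_w)f_w^2\Big)^{1/2}.
\]
Then $I_0\lesssim\|f\|_{L^2(\mu)}$, and $I_j^2\to\int f^2d\Gamma(\phi)$ by \eqref{e:em}. By \eqref{e:ss} and the triangle inequality,
\[
|I_{j+1}-I_j|^2\le\sum_{|w|=j}\sum_{s\in\mcS}c_{ws}\,\mcE(\phi\circ\Phi_{ws})(f_{ws}-f_w)^2\lesssim\theta^{2j}M_j(f).
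\]
Summing over $j$, we get
\begin{equation}\label{e:trace}
\int f^2d\Gamma(\phi)\lesssim\mcE(f)+\|f\|_{L^2(\mu)}^2.
\end{equation}
Now fix a Lipschitz function $\eta$ with values in $[0,1]$, equal to $1$ on $[0,\frac43]$ and to $0$ on $[\frac53,\infty)$. Let $\varphi=\eta(|\hat u_k-x|/r)$, where $L^{-k}$ is comparable to a sufficiently small multiple of $r$. Then $\varphi$ is a cutoff function for $B\subset2B$, and it vanishes on every set $\Phi_w(F)$, $|w|=k$, that is not contained in $2B$. Each $\varphi\circ\Phi_w$ is a function of $u$ with bounded Lipschitz constant. So, by Proposition \ref{p:coord}, \eqref{e:trace} applies to $\phi=\varphi\circ\Phi_w$ and $f\circ\Phi_w$. Multiplying by $c_w$, summing, and using \eqref{e:em}, we obtain \eqref{e:CS}.

The criterion above now gives \eqref{e:hk}. The Feller property follows from \eqref{e:hk} and the continuity of the kernel.
\end{proof}

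\section{Necessary conditions and proofs of the main theorems}\label{s7}
For a function $\xi$ on $\mcS^n$, put $\mathcal D_n(\xi)=\sum_{w\sim w'}p_w(\xi_w-\xi_{w'})^2$. We also regard $\xi$ as an element of $L^2(F,\mu)$. The next lemma is a discrete form of the comparison of heat semigroups with Besov norms in \cite{GHL}. It requires no symmetry.

\begin{lem}\label{l:nec}
Let $\mu$ be admissible with exponent $\beta$. Then $p$ is matched, and the following hold.

(1). Given disjoint compact sets $K_0,K_1\subset F$, for all large $n$ there is $\xi:\mcS^n\to[0,1]$ with $\xi_w=i$ whenever $Q_w$ meets $K_i$, and $\mathcal D_n(\xi)\le C(K_0,K_1)L^{-n\beta}$.

(2). $\Var_\mu(\xi)\lesssim L^{n\beta}\mathcal D_n(\xi)$ for every $\xi:\mcS^n\to\R$.
\end{lem}
\begin{proof}
Integrating the lower bound in \eqref{e:hk} over $B(x,2t^{1/\beta})$ shows that $\mu$ is doubling. So $p$ is matched. Let $\mathsf P_t$ be the semigroup, take $t=L^{-n\beta}$, and put
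\[
I_t(f)=\langle f-\mathsf P_tf,f\rangle=\tfrac12\iint(f(x)-f(y))^2\,\mathsf p_t(x,y)\,\mu(dx)\mu(dy).
\]

(1). Let $f_0$ be continuous and equal to $i$ near $K_i$. Choose $\tau>0$ with $\|\mathsf P_\tau f_0-f_0\|_\infty\le1/3$, and let $f$ be $3\mathsf P_\tau f_0-1$ truncated to $[0,1]$. Then $f=i$ near $K_i$. By the spectral theorem, $I_t(f)\le9I_t(\mathsf P_\tau f_0)\le C_\tau t$. For $w\sim w'$ we have $\mathsf p_t\gtrsim1/p_w$ on $Q_w\times Q_{w'}$. So by Jensen's inequality the averages $\xi_w=\int f\circ\Phi_w\,d\mu$ satisfy $\mathcal D_n(\xi)\lesssim I_t(f)$.

(2). Let $d$ be the graph distance for $\sim$. By the upper bound in \eqref{e:hk} and Lemma \ref{l:geom},
\[
I_t(\xi)\lesssim\sum_{w,w'}p_{w'}e^{-cd(w,w')}(\xi_w-\xi_{w'})^2.
\]
Apply the Cauchy--Schwarz inequality along a shortest chain from $w$ to $w'$. By doubling, the weights on a chain of length $d$ differ by a factor that is polynomial in $d$. Each edge is used by $O(d^4)$ pairs at distance $d$. Hence $I_t(\xi)\lesssim\mathcal D_n(\xi)$. On the other hand, the lower bound at time $1$ and the spectral theorem give $\Var_\mu(\xi)\lesssim I_1(\xi)\le I_t(\xi)/t$.
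\end{proof}

If $f$ is Lipschitz and $\xi_w$ is its Lebesgue average on $Q_w$, then $\mathcal D_n(\xi)\lesssim E_{\sigma_n}(f)$, by the Poincar\'e inequality on pairs of adjacent squares. So, for admissible $\mu$, part (2) gives
\begin{equation}\label{e:low}
E_{\sigma_n}(f)\gtrsim L^{-n\beta}
\end{equation}
whenever $f$ is constant on each of two $1$-cells, with values that differ by at least $1/2$.

\begin{proof}[Proof of Theorem \ref{thm2}]
If \eqref{e:crit} holds, then $\mu$ is admissible by Proposition \ref{p:threshold} and Theorem \ref{t:exist}.

Conversely, let $\mu$ be admissible. Apply Lemma \ref{l:nec}(1) to the two vertical sides of $Q$. Assign to each vertex of an $n$-cell the value of $\xi$ on an adjacent cell, and the value $0$ to all other vertices. Interpolate bilinearly, and average with the reflection $x_2\mapsto1-x_2$. By \eqref{e:interp}, $H(\sigma_n)\lesssim L^{-n\beta}$.

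Next, given $\psi\in\mcU_1$, let $f$ equal $0$ on the first column of the first grid, a copy of $\psi$ on each square of the second column, and $1$ elsewhere. Then $E_{\sigma_{n+1}}(f)\le E_{\sigma_n}(\psi)$, so \eqref{e:low} gives $H(\sigma_n)\gtrsim L^{-n\beta}$.

The same bounds hold for $V(\sigma_n)$. By Lemma \ref{l:dual}(2), $p$ is balanced and $\kappa=L^{-\beta}$. Proposition \ref{p:threshold} now gives \eqref{e:crit} and the strict inequalities in \eqref{e:beta}. Finally, two applications of the Cauchy--Schwarz inequality give $h(1/p)\ge\sum_j(\sum_ip_{ij})^{-1}\ge L^2$, where the inner sum is over $(i,j)\in\mcS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{l:nec}, the weights of an admissible measure are matched. For $L=3$ this is equivalent to the stated equalities, and it makes $p$ symmetric. So Theorem \ref{thm2} applies. In \eqref{e:h} the three rows are independent series networks, and
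\[
h(p)=p_1\Big(1+\frac1{2a}\Big)^{-1},\qquad h(1/p)=\frac1{p_1}\Big(\frac2{2+a}+\frac1{2b}\Big).
\]
Thus $h(p)h(1/p)<1$ if and only if $\frac1b-\frac1a<\frac{2a}{2+a}$. The formulas for $v$ are obtained by exchanging $a$ and $b$. The bounds on $\beta$ are \eqref{e:beta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take $N$ and $C$ from Proposition \ref{p:contract}, and put $\Lambda=2^{1/N}$. Regard $\mu$ as self-similar for the pattern with $L=3^k$. Its weights $p$ are matched by Lemma \ref{l:geom}. For a primal medium $\sigma$, the medium $\Psi_p^N\sigma$ lies between $c\,\sigma^{kN}$ and $2^kc\,\sigma^{kN}$ for some $c>0$, where $\sigma^{kN}$ is as in Section \ref{s4}. Applying Proposition \ref{p:contract} $k$ times, we get
\[
R(\Psi_p^N\sigma)\le2^kR(\sigma^{kN})\le2^{-k}R(\sigma)+2^{k+1}C.
\]
So $R(\sigma_n)$ is bounded along the multiples of $N$, and hence for all $n$ by \eqref{e:sub}. Now apply Theorem \ref{t:exist}.
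\end{proof}

We close by showing that symmetry cannot be dropped from Theorem \ref{thm2}.

\begin{prop}\label{p:example}
There is a doubling self-similar measure of order $2$ on the standard carpet that satisfies \eqref{e:crit} and is not admissible.
\end{prop}
\begin{proof}
Here $L=9$. Call the cell $(i,j)$ \emph{heavy} if $i-j\equiv4$ or $5\pmod9$, or if it is one of $(0,3)$, $(3,0)$, $(5,8)$, $(8,5)$. All these squares belong to $\mcS$. Give the heavy cells weight $41/Z$ and the others weight $1/Z$, where $Z$ is the normalizing constant. These weights are matched.

They are also invariant under exchanging the coordinates, so $h=v$. To obtain \eqref{e:crit}, it therefore suffices to show that $h(p)v(1/p)<1$. Let $\gamma_j=(\sum_i1/p_{ij})^{-1}$ if row $j$ contains no removed square, and $\gamma_j=0$ otherwise. Then $h(p)=\sum_j\gamma_j$. In the problem defining $v(1/p)$, the array with increment $\gamma_j/h(p)$ across every square of row $j$ has energy $1/h(p)$. It is not a minimizer, since a minimizer has positive increments throughout the first column. So $v(1/p)<1/h(p)$.

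Suppose that $\mu$ is admissible. The segment from $(\frac12,0)$ to $(1,\frac12)$ runs through a chain of $O(9^n)$ $n$-cells. All letters in their addresses are heavy, because $9^k(x_1-x_2)\equiv\frac12\pmod1$ on the segment. Lemma \ref{l:nec}(1), applied to the two endpoints, gives $9^{-\beta}\ge41/(9Z)$.

On the other hand, consider the $2^n$ intervals of length $9^{-n}$ in $[0,1]$ whose first $n$ digits in base $9$ are all $0$ or $8$. Let $g_n$ be the continuous function on $\R$ that vanishes on $(-\infty,0]$, increases linearly by $2^{-n}$ on each of these intervals, and is locally constant elsewhere. Put $f(x)=g_n(x_1-x_2)$. Where $\nabla f\ne0$, we have $\dist(9^k(x_1-x_2),\Z)\le1/9$ for all $k<n$, so none of the first $n$ letters of $x$ is heavy. Thus $E_{\sigma_n}(f)\le2(9/(2Z))^n$. Since $f=0$ on the cell $(0,8)$ and $f=1/2$ on the cell $(4,0)$, \eqref{e:low} gives $9^{-\beta}\le9/(2Z)$. This contradicts $41/9>9/2$.
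\end{proof}

\end{document}
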